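\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rst}{rist}
\DeclareMathOperator{\Rst}{Rist}

\title{A short construction of two-generated Engel branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Petschick's theorem that finitely generated Engel branch $p$-groups exist for every prime~$p$. Our groups, which are variants of his, are two-generated for all primes and also act as branch groups on the $p$-regular rooted tree. The proof rests on one observation: the non-trivial elements of a deep layer stabiliser are longer than the Engel commutators that are forced to lie in it.
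\end{abstract}

\maketitle

\section{Introduction}

The \emph{Engel commutators} of two group elements $g$ and $h$ are
\[
	[g,_0 h] = g, \qquad [g,_{k+1} h] = [[g,_k h], h] \quad (k \geq 0).
\]
A group is an \emph{Engel group} if this sequence reaches the identity for every pair $g, h$, after a number of steps that may depend on the pair. Nilpotent groups are Engel, and Golod~\cite{Gol69} showed that the converse fails for finitely generated groups, using the method by which he had settled the General Burnside Problem.

Branch groups are another well-known source of finitely generated infinite periodic groups, see~\cite{BGS03}, but the classical examples have few Engel elements. For instance, Bartholdi~\cite{Bar16} showed that the only non-trivial left Engel elements of the Grigorchuk group are its involutions. Fern\'andez-Alcober, Noce and Tracey~\cite{FNT20} proved that an Engel branch group has to be periodic, and they asked:
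\begin{enumerate}
	\item[(1)] Do finitely generated Engel branch groups exist?
\end{enumerate}
Petschick~\cite[Theorem~1.1]{Pet24} showed that they do. For each prime~$p$ he constructed a finitely generated, non-nilpotent Engel branch $p$-group, which for odd~$p$ lies in a two-generated non-nilpotent Engel group. His trees have unbounded valency, which led to a further problem~\cite[Question~5.3]{Pet24}:
\begin{enumerate}
	\item[(2)] Can the tree be taken to be regular?
\end{enumerate}
(Numbered references to~\cite{Pet24} follow the arXiv version of August 2023.)

The purpose of this paper is to give a simpler proof of Petschick's theorem, of which we know no proof besides the original one. We obtain it in a slightly stronger form, where the branch group serves as its own two-generated overgroup and the prime~$2$ is no exception.

\begin{theorem}\label{thm:main}
	For every prime~$p$ there is a two-generated Engel branch $p$-group~$\cG$. It is not nilpotent.
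\end{theorem}

The design of $\cG$ is taken from~\cite{Pet24}; related periodic groups appear in~\cite{Pet23, Ptr25}. The alphabets of the tree are abelian groups of rapidly growing rank, and the non-commuting sections of a generator are placed far apart. Two facts that we use also have counterparts in~\cite[Lemmas~3.6 and~3.10]{Pet24}: a short word cannot mix sections that are far apart, and the action on the $n$th layer satisfies an Engel law whose degree does not depend on the ranks.

The simplification lies in how these facts are combined. In~\cite{Pet24}, the sections of an Engel commutator are shortened by a contraction estimate, and further commutators are then followed along orbits in wreath products. We show instead that a short element fixing a deep layer is \emph{already trivial} (Lemma~\ref{lem:gap}). Here `short' is measured by a tower of exponentials, whereas an Engel commutator of doubly exponential length suffices to fix the $n$th layer. So that commutator is trivial, and neither contraction nor an analysis of orbits is needed.

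Sections~\ref{sec:criterion} and~\ref{sec:construction} contain the complete proof of Theorem~\ref{thm:main} and use only elementary group theory. In Section~\ref{sec:regular} we subdivide the tree to obtain the following supplement, which answers~(2) and contains \cite[Theorem~1.2]{Pet24}.

\begin{theorem}\label{thm:regular}
	The group $\cG$ acts faithfully as a branch group on the $p$-regular rooted tree. On this tree there is also a finitely generated Engel branch $p$-group generated by elements of order~$p$.
\end{theorem}

\section{Short elements and the Engel condition}
\label{sec:criterion}

\subsection*{Preliminaries and notation}

The set $\N$ contains $0$. Groups act on the right, $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$. For a generating set~$S$, we write $\ell_S$ for the word length with respect to $S^{\pm 1} = S \cup S^{-1}$.

\subsection*{Automorphisms of rooted trees}

Let $X_0, X_1, \dots$ be finite sets, each with at least two elements. The strings $x_n x_{n+1} \dots x_{n+j-1}$ with $j \in \N$ and $x_i \in X_i$ are the vertices of a rooted tree~$\cT_n$, in which the children of a string arise by appending one letter. The strings with $j$ letters form the $j$th \emph{layer}. We put $\cT = \cT_0$ and write $\cL(n)$ for its $n$th layer. The following notions are used for all the trees $\cT_n$ alike.

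The \emph{section} of $g \in \Aut(\cT)$ at $u \in \cL(n)$ is the element $g|_u \in \Aut(\cT_n)$ determined by $(uv).g = (u.g)(v.g|_u)$. Sections obey the rules
\begin{equation}\label{eq:sections}
	(gh)|_u = g|_u \, h|_{u.g}, \qquad g|_{uv} = (g|_u)|_v. \tag{$\ast$}
\end{equation}
For $G \leq \Aut(\cT)$, let $\St_G(n)$ be the kernel of the action of $G$ on $\cL(n)$. We regard it as a subgroup of the direct power $\Aut(\cT_n)^{\cL(n)}$ via $g \mapsto (g|_u)_{u \in \cL(n)}$. The \emph{rigid stabiliser} $\rst_G(u)$ consists of the elements of $G$ that move only descendants of~$u$, and $\Rst_G(n)$ is the product of the $\rst_G(u)$ over $u \in \cL(n)$. We call $G$ a \emph{branch group} if, for all~$n$, it is transitive on $\cL(n)$ and $\Rst_G(n)$ has finite index in~$G$.

\subsection*{A criterion for Engel $p$-groups}

Let $q > 1$ be a power of a prime~$p$. Let $G$ be a group with a finite generating set~$S$, and let
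\[
	G = N_0 \geq N_1 \geq N_2 \geq \dots
\]
be normal subgroups of $G$ such that each $N_n/N_{n+1}$ is abelian of exponent dividing~$q$. The first lemma is a form of the classical binomial argument for wreath products of $p$-groups, cf.~\cite{Lie62}.

\begin{lemma}\label{lem:laws}
	For all $g, h \in G$ and $n \in \N$, both $h^{q^n}$ and $[g,_{q^{n+1}} h]$ lie in~$N_n$.
\end{lemma}

\begin{proof}
	The claim about powers is immediate. For the commutators we use induction, the case $n = 0$ being trivial. Write $V = N_n/N_{n+1}$ additively, and let $\eta$ be the automorphism of $V$ given by conjugation with~$h$. The map $v \mapsto [v,h]$ induces $\eta - 1$ on~$V$. Since $h^{q^n} \in N_n$ and $V$ is abelian, $\eta^{q^n} = 1$. By the polynomial congruence
	\[
		(t-1)^{q^n} \equiv t^{q^n} - 1 \pmod p,
	\]
	the endomorphism $(\eta - 1)^{q^n}$ maps $V$ into $pV$. Hence $(\eta-1)^{q^{n+1}}$ maps $V$ into $p^qV = 0$. Thus $[g,_{q^{n+1}} h] \in N_n$ implies $[g,_k h] \in N_{n+1}$ for all $k \geq 2q^{n+1}$, and in particular for $k = q^{n+2}$.
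\end{proof}

\begin{proposition}\label{prop:criterion}
	Let $\lambda(n) = \inf\{ \ell_S(g) \mid \id \neq g \in N_n \}$. If $\lambda(n)/4^{q^{n+1}} \to \infty$, then $G$ is an Engel $p$-group.
\end{proposition}

\begin{proof}
	Let $g, h \in G$ have length at most~$L$. By induction on~$k$, the elements $h^k$ and $[g,_k h]$ have length at most $4^kL$. Choose $n$ such that $k = q^{n+1}$ satisfies $4^kL < \lambda(n)$. Both elements lie in $N_n$ by Lemma~\ref{lem:laws}, so both are trivial.
\end{proof}

\section{Construction of two-generated Engel branch groups}
\label{sec:construction}

Fix a prime $p$ and a power $q \geq 5$ of~$p$. Put $r_0 = 1$ and $r_{n+1} = 2^{r_n}$, and let
\[
	X_n = (\Z/q\Z)^{r_n}, \qquad F_n = \{1, 2\}^{r_n} \subset X_n.
\]
Then $|F_n| = r_{n+1}$, and every $f \in F_n$ has the following two properties, the second because $q \geq 5$:
\begin{enumerate}
	\item[(F1)] $f$ differs from $0$ in all $r_n$ coordinates;
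	\item[(F2)] $-f \notin F_n \cup \{0\}$.
\end{enumerate}
Property (F1) will make our group Engel, and (F2) will make it branch.

Let $\cT_n$ be the trees defined by these alphabets. For $y \in X_n$, let $a_y \in \Aut(\cT_n)$ add $y$ to the first letter of a string and keep the other letters. These automorphisms form a group $A_n \cong X_n$. It is generated by the set $E_n$ of the $r_n$ elements $a_y$ with $y$ a standard basis vector. Choose bijections $F_n \to E_{n+1}$, written $f \mapsto e_f$. Define automorphisms $b_n \in \Aut(\cT_n)$, each fixing the first layer, by the recursion
\[
	b_n|_x = \begin{cases}
		b_{n+1} & \text{if } x = 0,\\
		e_x & \text{if } x \in F_n,\\
		\id & \text{for all other } x \in X_n.
	\end{cases}
\]
Put $S_n = E_n \cup \{b_n\}$ and $\cG_n = \langle S_n \rangle$. Our group is $\cG = \cG_0$. It is two-generated because $r_0 = 1$.

The first layer sections of the elements of $S_n^{\pm1}$ lie in $S_{n+1}^{\pm1} \cup \{\id\}$. By~\eqref{eq:sections} it follows that
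\begin{equation}\label{eq:length}
	g|_u \in \cG_n \quad\text{and}\quad \ell_{S_n}(g|_u) \leq \ell_{S_0}(g) \qquad \text{for } g \in \cG,\ u \in \cL(n). \tag{$\dagger$}
\end{equation}

\begin{lemma}\label{lem:faithful}
	The element $b_n$ has order~$q$. Each of the groups $A_n$ and $\langle b_n \rangle$ acts faithfully on the second layer of~$\cT_n$.
\end{lemma}

\begin{proof}
	The first layer sections of $b_n^q$ are $b_{n+1}^q$ and $\id$. By induction on~$j$, all the elements $b_n^q$ fix the $j$th layer of their trees, so they are trivial. If $b_n^k$ fixes the second layer, then its sections $e_f^k$ fix the first layer of $\cT_{n+1}$, so $q$ divides~$k$. The group $A_n$ is faithful already on the first layer.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:gap}
	If $g \in \St_{\cG}(n+3)$ and $\ell_{S_0}(g) < r_n$, then $g = \id$.
\end{lemma}

\begin{proof}
	As $g$ fixes $\cL(n+1)$, it suffices to show that $g|_{ux} = \id$ for all $u \in \cL(n)$ and $x \in X_n$. By~\eqref{eq:length} we can write $g|_u = s_1 \cdots s_k$ with $s_i \in S_n^{\pm1}$ and $k < r_n$. By~\eqref{eq:sections},
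	\[
		g|_{ux} = s_1|_{x_1} \cdots s_k|_{x_k}, \qquad\text{where } x_1 = x \text{ and } x_{i+1} = x_i.s_i.
	\]
	Each step of the walk $x_1, \dots, x_k$ in $X_n$ changes at most one coordinate. By~(F1), the walk is too short to visit both $0$ and~$F_n$. If it avoids~$0$, all factors $s_i|_{x_i}$ lie in $A_{n+1}$. If it avoids~$F_n$, they all lie in $\langle b_{n+1} \rangle$. So $g|_{ux}$ belongs to one of these two groups. Since $g \in \St_{\cG}(n+3)$, the section $g|_{ux}$ fixes the second layer of $\cT_{n+1}$, and Lemma~\ref{lem:faithful} gives $g|_{ux} = \id$.
\end{proof}

\begin{proposition}\label{prop:engel}
	The group $\cG$ is an Engel $p$-group.
\end{proposition}

\begin{proof}
	Put $N_n = \St_{\cG}(n)$. The group $\cG_n$ acts on $X_n$ by translations, so by~\eqref{eq:length} the quotient $N_n/N_{n+1}$ embeds in $X_n^{\cL(n)}$, which is abelian of exponent~$q$. An induction shows $r_n \geq 2^n$. Hence, for $n \geq 5$, Lemma~\ref{lem:gap} gives
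	\[
		\lambda(n) \geq r_{n-3} = 2^{2^{r_{n-5}}} \geq 2^{2^{2^{n-5}}}.
	\]
	This bound is triply exponential in~$n$, while $4^{q^{n+1}}$ is doubly exponential. Thus Proposition~\ref{prop:criterion} applies.
\end{proof}

For the branch property we use the commutator calculation familiar from Grigorchuk--Gupta--Sidki groups with a non-symmetric defining vector, cf.~\cite{FZ14}.

\begin{proposition}\label{prop:branch}
	The action of $\cG$ on $\cT$ makes it a branch group.
\end{proposition}

\begin{proof}
	For $x, y \in X_n$, the conjugate $b_n^{a_y}$ fixes the first layer and has section $b_n|_{x-y}$ at~$x$. Letting $y$ vary, we see that for every~$x$ the homomorphism
	\begin{equation}\label{eq:onto}
		\St_{\cG_n}(1) \to \cG_{n+1}, \quad g \mapsto g|_x, \tag{$\ddagger$}
	\end{equation}
	is onto. Since $A_n$ is transitive on~$X_n$, induction on $j$ shows that every $\cG_n$ is transitive on the $j$th layer of~$\cT_n$.

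	For $f \in F_n$, the commutator $c_f = [b_n, b_n^{a_{-f}}] \in \cG_n'$ fixes the first layer, and
	\[
		c_f|_x = [\, b_n|_x,\ b_n|_{x+f} \,].
	\]
	If $x \notin \{0, -f\}$, both entries lie in the abelian group~$A_{n+1}$. If $x = -f$, the first entry is trivial by~(F2). Listing the coordinate $x = 0$ first, we therefore have
	\[
		c_f = ([b_{n+1}, e_f], \id, \dots, \id).
	\]
	The $e_f$ commute with each other, so the elements $[b_{n+1}, e_f]$ generate $\cG_{n+1}'$ as a normal subgroup of $\cG_{n+1}$. Conjugating the $c_f$ by $\St_{\cG_n}(1)$ and using~\eqref{eq:onto}, we find that $\cG_n'$ contains $\cG_{n+1}' \times \{\id\} \times \dots \times \{\id\}$. Conjugating by~$A_n$ then gives $(\cG_{n+1}')^{X_n} \leq \cG_n'$. By induction $(\cG_n')^{\cL(n)} \leq \cG'$, and so
	\[
		(\cG_n')^{\cL(n)} \leq \Rst_{\cG}(n) \leq \St_{\cG}(n) \leq \cG_n^{\cL(n)}.
	\]
	The quotient $\cG_n/\cG_n'$ is finite, since $S_n$ is a finite set of elements of order~$q$. Hence $\Rst_{\cG}(n)$ has finite index in $\St_{\cG}(n)$, and thus in~$\cG$.
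\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Propositions~\ref{prop:engel} and~\ref{prop:branch}, the two-generated group $\cG$ is an Engel branch $p$-group. It is infinite, being transitive on arbitrarily large layers. A finitely generated periodic nilpotent group is finite, so $\cG$ is not nilpotent.
\end{proof}

\section{Actions on $p$-regular trees}
\label{sec:regular}

A rooted tree is \emph{$p$-regular} if each vertex has exactly $p$ children. We pass to such a tree by inserting layers, which reverses the deletion of layers considered in~\cite{GW03}. For the second assertion of Theorem~\ref{thm:regular}, and only there, we use a result of Grigorchuk~\cite[Theorem~4]{Gri00}: if $G$ is a branch group in which every $\Rst_G(n)$ has finite abelianisation, then every non-trivial normal subgroup of $G$ has finite index.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
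	For each $n$ choose subgroups
	\[
		X_n = Y_{n,0} > Y_{n,1} > \dots > Y_{n,m_n} = 0,
	\]
	each of index $p$ in its predecessor. Let $\cT^\ast$ have as vertices the pairs $(u, C)$, where $u \in \cL(n)$ and $C$ is a coset of some $Y_{n,i}$ in~$X_n$, with $(u, \{x\})$ and $(ux, X_{n+1})$ identified. For $i < m_n$, the children of $(u, C)$ are the pairs $(u, D)$ with $D \subset C$ a coset of~$Y_{n,i+1}$. This is a $p$-regular rooted tree. Since $g|_u$ acts on $X_n$ by a translation for $g \in \cG$, the rule
	\[
		(u, C).g = (u.g,\ C.g|_u)
	\]
	defines an action of $\cG$ on~$\cT^\ast$. The equivariant map $u \mapsto (u, X_n)$ identifies the layers of $\cT$ with infinitely many layers of~$\cT^\ast$. So the action is faithful and transitive on all layers. If a vertex $v$ of $\cT^\ast$ is an ancestor of $u \in \cL(n)$, then $\rst_{\cG}(u) \leq \rst_{\cG}(v)$. Hence every rigid layer stabiliser for $\cT^\ast$ contains one for~$\cT$, and has finite index. This proves the first assertion.

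	For $p \geq 5$, the second assertion follows by taking $q = p$. For arbitrary~$p$, let $H$ be the non-trivial normal subgroup generated by the elements of order $p$ in~$\cG$. The groups $\Rst_{\cG}(n)$ are finitely generated and periodic, so Grigorchuk's result shows that $H$ has finite index. In particular, $H$ is finitely generated.

	Choose an infinite path $v_0, v_1, \dots$ descending from the root of~$\cT^\ast$. The orbits $v_i.H$ are the layers of an $H$-invariant subtree. The children of $v_i$ in this subtree form one orbit of the stabiliser of $v_i$ in the $p$-group~$H$, so their number is $1$ or~$p$. It is $p$ for almost all~$i$, because $|v_i.H| \geq p^i/|\cG : H|$. Contracting every edge that leads to an only child, we obtain a $p$-regular rooted tree. The group $\overline H$ induced on it by $H$ is transitive on all layers.

	For any layer of~$\cT^\ast$, the product of the groups $H \cap \rst_{\cG}(v)$ over its vertices has finite index in~$H$, and it maps into the corresponding rigid layer stabiliser of~$\overline H$. Thus $\overline H$ is a branch group. As a quotient of~$H$, it is a finitely generated Engel $p$-group generated by elements of order~$p$.
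\end{proof}

\section{Further remarks and questions}

\subsection*{Comparison to the proof of Petschick}

In~\cite{Pet24}, the Engel property is derived from a super-exponential contraction estimate (Proposition~3.3), a general reduction of iterated identities to orbits (Lemma~2.4 and Theorem~2.5), a separation lemma (Lemma~3.6), two calculations in wreath products (Lemmas~3.9 and~3.10), and a second reduction involving the diameters of orbits (Proposition~3.11). Here the idea of separation survives in Lemma~\ref{lem:gap}, and Lemma~\ref{lem:laws} replaces the two calculations. The other steps are not needed: for the lengths of sections we use only the trivial bound~\eqref{eq:length}.

The sets that play the role of $F_n$ in~\cite{Pet24} are closed under inversion. The branch property is proved there with the third term of the lower central series, after descending two layers, and the prime $2$ has its own construction. Working modulo $q \geq 5$ makes room for~(F2). This is why a single commutator suffices in Proposition~\ref{prop:branch}, for all primes and for the two-generated group itself.

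\subsection*{Engel growth}

Following~\cite[Section~5]{Pet24}, let $\mathbf e_{\cG}(L)$ be the least $k$ such that $[g,_k h] = \id$ for all $g, h \in \cG$ of length at most~$L$. Let $\log^\ast L$ be the least $m$ with $r_m \geq L$. For all large $n$ we have
\[
	r_n/r_{n-1} \geq \sqrt{r_n} > 4^{q^{n+4}}.
\]
For such $n$ and $L \leq r_{n-1}$, Lemmas~\ref{lem:laws} and~\ref{lem:gap} give $\mathbf e_{\cG}(L) \leq q^{n+4}$, as in the proof of Proposition~\ref{prop:criterion}. Consequently
\[
	\mathbf e_{\cG}(L) = O\big(q^{\log^\ast L}\big).
\]
The same bound holds for the orders of the elements of length at most~$L$; for earlier groups with very slowly growing element orders, see~\cite{Pet23}.

\subsection*{Self-similar groups}

A group acting on a regular rooted tree is \emph{self-similar} if it contains all sections of its elements. Inserting layers gives no control over this property, and Theorem~\ref{thm:regular} does not decide whether the self-similar groups of \cite[Section~4]{Pet24} are Engel. Our argument thus leaves a stronger form of~(2) unanswered.

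\begin{question}
	Is there a finitely generated self-similar Engel branch group?
\end{question}

\end{document}
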